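# Groups, cacti and framed little discs in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hepworth proved that the cactus action on $\Omega G$ is equivalent to the framed little 2-discs action on $\Omega^2BG$. We prove the corresponding theorem for $\Omega^dG$ and $\Omega^{d+1}BG$ for every $d\ge1$. To do so we define an operad of $d$-dimensional cacti, equal to Salvatore's when $d=1$, and determine its homotopy type. It is equivalent to the framed little $(d+1)$-discs operad exactly when $d\le3$. After adding framings, it is equivalent to that operad for all $d$.

## 1. Introduction

### Previous results

Voronov stated, and Kaufmann [Ka] proved, that the cacti operad is equivalent to the framed little discs operad $f\mathcal D_2$. Salvatore [Sa] realized a version of cacti as an operad of maps $S^1\to(S^1)^n$ and showed that it acts on $\Omega G$ for a topological group $G$. Hepworth [He] constructed an operad mapping by equivalences to both cacti and $f\mathcal D_2$, over which $\Omega G$ and $\Omega^2BG$ are equivalent algebras. This refines a homology isomorphism of Menichi [Me].

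For $d\ge2$, an operad of $d$-dimensional cacti was outlined by Sullivan and Voronov; see [CV, Ch. 5]. Bargheer [Ba] reports that his attempts to compare it with little discs ran into the diffeomorphism group of $S^d$. He constructs instead a coloured $E_{d+1}$-operad, the cleavage operad, together with an $SO(d+1)$-framed version. Pourcelot [Po] shows that $f\mathcal D_{d+1}$ acts on $S^d$ in the $\infty$-category of cospans. These results do not determine the homotopy type of an operad of higher-dimensional cacti. To my knowledge, both halves of Hepworth's theorem were known only for $d=1$.

### New results

Throughout, *equivalence* means weak homotopy equivalence. Fix $d\ge1$. Let $D\subset\mathbb R^{d+1}$ be the closed unit ball and $S=S^d$ its boundary, with base point $*$. For $X=S$ or $D$, let $H_X$ be the group of orientation-preserving homeomorphisms of $X$. Let $M_X$ be its closure in $\operatorname{Map}(X,X)$, with the uniform topology. The spaces $M_X^n$ form an operad under
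$$p\circ_i q=(p_1,\dots,p_{i-1},\ q_1p_i,\dots,q_kp_i,\ p_{i+1},\dots,p_n).$$

**Definition.** Let $\mathcal C_X(n)$ be the space of $p\in M_X^n$ such that, for all $i\ne j$, there are points $x_{ij},x_{ji}\in S$ with
$$p_i(s)=x_{ij}\quad\text{or}\quad p_j(s)=x_{ji}\qquad\text{for every }s\in X.\tag{1}$$
We call $\mathcal C=\mathcal C_S$ the operad of **$d$-dimensional cacti**, and $\mathcal F=\mathcal C_D$ the operad of **filled cacti**.

These are suboperads. For example, the pair $(q_kp_i,p_j)$ satisfies (1) with the points $q_k(x_{ij})$ and $x_{ji}$. We will see that the image of a cactus $p\colon S\to S^n$ is a tree of $n$ parametrized spheres, its *lobes*. Thus $p$ is the pinch map. Here and below, $S^n$ denotes the $n$-fold product of $S$.

The operad $\mathcal C$ acts on $\Omega^dG$ by Hepworth's formula $p\cdot(\varphi_1,\dots,\varphi_n)=\alpha\circ p$. Here $\alpha$ is the unique map that is a left translate of $\varphi_i$ on the $i$-th lobe and sends $p(*)$ to $e$ (§7).

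Let $\Gamma\le SO(d+1)$ be a subgroup. Suppose $\mathcal P$ is an operad of tuples, $\mathcal P(n)\subset\mathcal P(1)^n$, with $\Gamma\subset\mathcal P(1)$. Its **$\Gamma$-framed version** is
$$\mathcal P^\Gamma(n)=\{(\gamma_1,\dots,\gamma_n):\ \gamma_i\colon[0,1]\to\mathcal P(1),\ \gamma_i(0)\in\Gamma,\ (\gamma_i(1))_i\in\mathcal P(n)\}.$$
This is an operad under pointwise composition, and it maps to $\mathcal P$. So a framed cactus is a cactus together with a deformation of each component of its pinch map to a rotation.

Let $\mathcal D_\Gamma$ be the operad of little $(d+1)$-discs with rotations in $\Gamma$, so that $\mathcal D_{SO(d+1)}=f\mathcal D_{d+1}$.

**Theorem A.** *For every $d\ge1$ and $\Gamma\le SO(d+1)$ there are an operad $\mathcal E$ and equivalences of operads*
$$\mathcal D_\Gamma\xleftarrow{\ \simeq\ }\mathcal E\xrightarrow{\ \simeq\ }\mathcal C^\Gamma .$$
*For every topological group $G$ there are an $\mathcal E$-algebra $\varepsilon G$ and equivalences of $\mathcal E$-algebras*
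$$\Omega^{d+1}BG\xleftarrow{\ \simeq\ }\varepsilon G\xrightarrow{\ \simeq\ }\Omega^dG .$$
*These are natural in $G$ and represent the standard equivalence $\Omega^dG\simeq\Omega^{d+1}BG$.*

**Theorem B.**

1. *For all $d$ and $n$, $\ \mathcal C(n)\simeq\operatorname{Conf}_n(\mathbb R^{d+1})\times\operatorname{Homeo}^+(S^d)^n$.*
2. *If $d\le3$, Theorem A for $\Gamma=SO(d+1)$ holds with $\mathcal C$ itself in place of $\mathcal C^\Gamma$.*
3. *If $d\ge4$, then $\mathcal C$ is not equivalent to $f\mathcal D_{d+1}$, so the framings cannot be omitted.*
4. *If $d=1$, then $\mathcal C$ is Salvatore's operad. Hence the case $d=1$ of part 2 is the main theorem of [He].*

The definition allows rather wild pinch maps, but this does not affect the homotopy type. Call a cactus *strict* if each $p_i$ is injective over $S\setminus\{x_{ij}:j\neq i\}$. This says that the pinch map is a homeomorphism away from the points where lobes meet.

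**Theorem C.** *Strict cacti of positive arity form a suboperad of $\mathcal C$. The inclusion is an equivalence in every arity $n\ge1$.*

The proofs in [Ka, He] use the fact that the spaces involved are aspherical, which fails for $d\ge2$. We keep Kaufmann's idea of forgetting one lobe at a time, and Hepworth's patching construction. The new ingredient is a way to replace the closed condition (1) by an open condition on tuples of homeomorphisms. These can then be deformed explicitly.

## 2. Tools

We use three criteria for a map to be an equivalence.

**(Mc)** [Mc, Thm. 6]. Let $f\colon Y\to Y'$ be a map. Suppose $Y'$ has an open cover in which the intersection of any two members is a union of members. If $f^{-1}U\to U$ is an equivalence for each member $U$, then $f$ is an equivalence.

**(W)** If $O\subset B\times Z$ is open and $O\to B$ has weakly contractible fibres, then $O\to B$ is an equivalence. Indeed, it is a microfibration with weakly contractible fibres, hence a Serre fibration [We, Lemma 2.2].

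**(Sh)** Let $O\subset O'$ be open. Let $\Phi_\lambda\colon O'\to O'$, for $\lambda\in(0,1]$, be a continuous family with $\Phi_1=\mathrm{id}$. Suppose the sets $\Phi_\lambda^{-1}(O)$ increase and exhaust $O'$ as $\lambda$ decreases to $0$. Then $O\to O'$ is an equivalence, since the deformation preserves $O$ and carries every compact set into $O$.

### Approximation by homeomorphisms

Let $\Sigma=D/S$, with base point $\infty$. Let $H_\Sigma$ be its group of based orientation-preserving homeomorphisms, and $M_\Sigma$ the uniform closure of this group. For $X\in\{S,D,\Sigma\}$, all elements of $M_X$ are surjective. Elements of $M_D$ preserve $S$, and there are monoid maps $M_S\leftarrow M_D\to M_\Sigma$. We often omit the subscript $X$.

For $O\subset M^n\times Z$, put $O^H=O\cap(H^n\times Z)$. The next lemma is an instance of an argument of Eilenberg and Wilder [EW].

**Lemma 1.** *Every map $f\colon P\to M$ from a compact polyhedron admits a homotopy $f_t$ with $f_0=f$ and $f_t(P)\subset H$ for $t>0$. Consequently, $O^H\to O$ is an equivalence for every open $O\subset M^n\times Z$.*

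*Proof.* The homeomorphism group of a compact manifold is locally contractible, by the theorem of Černavskii and Edwards–Kirby [EK, Cor. 1.1]. So is $H_\Sigma$, since $\operatorname{Homeo}(\Sigma)$ is locally its product with $\mathbb R^{d+1}$. The uniform metric on $H$ is right invariant. Hence for every $\eta>0$ there is $\delta>0$ such that any map of a sphere into $H$ of diameter less than $\delta$ extends over the ball with diameter less than $\eta$.

Triangulate $P\times(0,1]$ locally finitely, with the diameters of the simplices tending to $0$ as $t\to0$. Send each vertex $(a,t)$ to a homeomorphism within distance $t$ of $f(a)$. Extend over the skeleta. At each of the finitely many stages, we can extend over all but finitely many simplices, with image diameters tending to $0$. This gives a map $P\times(0,t_0]\to H$ for some $t_0>0$, and it extends continuously by $f$ at $t=0$.

Apply this to the $M$-coordinates of a map of a disc into $O$ whose boundary lies in $O^H$. For small $t$ the homotopy stays in $O$, keeps the boundary in $O^H$, and ends in $O^H$. ∎

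**Lemma 2.** *If $p\in M_X$ and $U\subset X$ is open and homeomorphic to a Euclidean space, then $p^{-1}U$ is weakly contractible.*

*Proof.* It is nonempty. Given a compact $Q\subset p^{-1}U$, choose an open ball $U'\supset p(Q)$ with compact closure in $U$. For $h\in H$ close to $p$ we have $Q\subset h^{-1}U'\subset p^{-1}U$, and $h^{-1}U'$ is contractible. ∎

### Caps and collapses

Let $X=S$ or $D$, and write $D_r$ for the closed ball of radius $r$. For $a\in S$ put
$$N_\epsilon(a)=\{z\in X:\langle z,a\rangle>1-\epsilon\},\qquad K_\epsilon(a)=X\setminus N_\epsilon(a).$$
Write $z=\sigma a+\sqrt{1-\sigma^2}\,z'$, with $z'\in X\cap a^\perp$ and *height* $\sigma\in[-1,1]$. Applying a nondecreasing surjection $g$ of $[-1,1]$ to the height gives an element $g_a\in M_X$. It is a homeomorphism if $g$ is.

Call $\epsilon\in(0,1/8)$ *small* for a finite set $\Lambda\subset S$ if the closures of the caps $N_{2\epsilon}(a)\subset D$, for $a\in\Lambda$, are disjoint. Let $g$ be the identity below $1-2\epsilon$, equal to $1$ above $1-\epsilon$, and linear in between. Applying $(1-t)\,\mathrm{id}+tg$ in each of these caps gives a path $\kappa_t\in M_X$, the **collapse at $\Lambda$**. It has the following properties.

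- $\kappa_0=\mathrm{id}$, and $\kappa_t\in H$ for $t<1$.
- $\kappa_t$ fixes $\Lambda$ and all points outside the caps $N_{2\epsilon}(a)$. In particular, it fixes $D_{3/4}$ when $X=D$.
- $\kappa_t$ maps each $N_\epsilon(a)$ and each $N_{2\epsilon}(a)$ into itself.
- $\kappa_1(N_\epsilon(a))=\{a\}$, and $\kappa_1$ is injective over $X\setminus\Lambda$.

Let $\mathbb M\subset M_D$ be the submonoid of maps that are the identity on $D_{1/2}$. It contains the collapses, and it acts on $S$ by restriction.

**Lemma 3.** *Let $J_1,\dots,J_r$ be finite sets, and let $T\subset S^{J_1}\times\dots\times S^{J_r}$ be $\mathbb M^r$-invariant. Let $Y\xrightarrow{f}Y'\to T$ be equivariant maps of $\mathbb M^r$-spaces. If $f$ is an equivalence on the fibres over every point of $T$, then $f$ is an equivalence.*

*Proof.* For $c\in T$, let $\Lambda_i$ be the set of coordinates of $c$ in the $i$-th block, and take $\epsilon$ small for all the $\Lambda_i$. Let $T(c,\epsilon)$ be the set of points of $T$ each of whose coordinates lies in the $\epsilon$-cap about the corresponding coordinate of $c$. These sets form a basis of $T$.

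The collapses at the $\Lambda_i$ preserve $T(c,\epsilon)$, fix $c$, and at time $1$ send $T(c,\epsilon)$ to $c$. So the inclusion $Y_c\to Y|_{T(c,\epsilon)}$ is a homotopy equivalence, and likewise for $Y'$. Now apply (Mc). ∎

Let $Y\subset O\subset M^n\times Z$. Call $O$ a **thickening** of $Y$ if $O$ is open and there is a path in $M^n$, starting at the identity, such that postcomposition with it preserves both $Y$ and $O$ and finally carries $O$ into $Y$. By Lemma 1, the inclusions
$$Y\longrightarrow O\longleftarrow O^H\tag{2}$$
are then equivalences. Since they are inclusions, they commute with the restriction, projection and inclusion maps considered below.

## 3. Trees of spheres

Let $n\ge1$ and $p\in\mathcal C_X(n)$. Since $p_i$ and $p_j$ are onto, the compact image of $(p_i,p_j)$ is the whole wedge $X\times\{x_{ji}\}\cup\{x_{ij}\}\times X$. So $x(p)=(x_{ij})$ is determined by $p$. The function $p\mapsto x(p)$ is continuous, since its graph is closed and its target is compact.

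Say that $j$ *separates* $i$ and $k$ if $x_{ji}\ne x_{jk}$. For distinct $i,j,k$, choose $s$ with $p_i(s)\notin\{x_{ij},x_{ik}\}$. Then $p_j(s)=x_{ji}$ and $p_k(s)=x_{ki}$, so (1) gives $x_{ji}=x_{jk}$ or $x_{ki}=x_{kj}$. That is:
$$\text{among any three indices, at most one separates the other two.}\tag{3}$$

Let $T_n$ be the space of all families $(x_{ij})_{i\ne j}$ in $S$ that satisfy (3). For $x\in T_n$, put
$$|x|_X=\{y\in X^n:\ y_i=x_{ij}\text{ or }y_j=x_{ji}\text{ for all }i\ne j\}.$$
Let $\partial_i\colon X\to X^n$ have $i$-th coordinate the identity, and $j$-th coordinate $x_{ji}$ for $j\neq i$. Its image, the *lobe* $L_i$, lies in $|x|_X$ by (3). A *node* is a point lying on two or more lobes. Nodes lie in $S^n$, so they do not depend on $X$.

**Lemma 4.** *Let $x\in T_n$.*

*(a) For $y\in|x|_X$, write $j\prec k$ if $j\ne k$ and $y_j\ne x_{jk}$. This is a strict partial order. Its set of minimal elements is $I(y)=\{i:y\in L_i\}$. For each $j$ there is exactly one $\beta(j)\in I(y)$ with $\beta(j)\preceq j$. In particular, $|x|_X=\bigcup L_i$.*

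*(b) The incidence graph of lobes and nodes is a tree. The point $x_{ij}$ is the $i$-th coordinate of the first node on the path from $L_i$ to $L_j$.*

*Proof.* (a) If $j\prec k$, then $y_k=x_{kj}$, so $k\not\prec j$. If $j\prec k\prec l$, then $x_{kj}=y_k\ne x_{kl}$. By (3), $x_{jl}=x_{jk}\ne y_j$, so $j\prec l$. The description of the minimal elements is immediate. If distinct minimal elements $i,i'$ both preceded $j$, then $x_{ii'}=y_i\ne x_{ij}$ and $x_{i'i}=y_{i'}\ne x_{i'j}$. This contradicts (3).

(b) The lobes $L_i$ and $L_j$ meet exactly when no index separates $i$ and $j$. Suppose that $k$ separates $i,j$ and that $l$ separates $i,k$. Repeated use of (3) gives $l\ne j$, then $x_{kl}=x_{ki}\ne x_{kj}$, and then $x_{lj}=x_{lk}\ne x_{li}$. So $l$ separates $i,j$. Thus strictly fewer indices separate $i,k$ than separate $i,j$, and the same holds for $k,j$. By induction, the graph is connected.

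The $i$-th coordinate is constant on every lobe other than $L_i$, and hence along any path in the graph that avoids $L_i$. Distinct nodes of $L_i$ have distinct $i$-th coordinates. This excludes cycles and proves the last claim. ∎

Put $T_n^+=\{(x,y):x\in T_n,\ y\in|x|_S\}$. The monoid $\mathbb M^n$ acts on $\mathcal C_X(n)$ by postcomposition. It acts compatibly on $T_n$ and $T_n^+$, with the $i$-th factor moving the points $x_{ij}$ and $y_i$. So Lemma 3 applies over both spaces.

**Notation for a fibre.** Fix $x\in T_n$, or $(x,y)\in T_n^+$. Let $\Lambda_i$ consist of the points $x_{ij}$, together with $y_i$ if $y$ is given. Take $\epsilon$ small for all the $\Lambda_i$, and drop it from the notation for caps. For $p\in M^n$, put
$$K_{ij}=p_i^{-1}K(x_{ij}),\qquad R_i=p_i^{-1}K(y_i),$$
and define
$$O_x=\{p\in M^n:\ K_{ij}\cap K_{ji}=\varnothing\text{ for all }i\ne j\}.$$
This set is open by compactness. The collapses at the $\Lambda_i$ make it a thickening of the fibre $\mathcal C_X(n)_x$.

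For $p\in O_x$ we have
$$\begin{aligned}&j\prec k&&\Longrightarrow\quad R_k\subset R_j,\\ &j,k\text{ incomparable}&&\Longrightarrow\quad R_j=K_{jk}\text{ and }R_k=K_{kj}\text{ are disjoint.}\end{aligned}\tag{4}$$
The second line is immediate. For the first, $R_k=K_{kj}\subset p_j^{-1}N(x_{jk})\subset R_j$, because $x_{jk}\ne y_j$.

## 4. Filling the lobes

**Proposition 5.** *Restriction $\mathcal F(n)_x\to\mathcal C(n)_x$ is an equivalence for every $x\in T_n$. Hence $\mathcal F\to\mathcal C$ is an equivalence of operads.*

*Proof.* The second claim follows from the first by Lemma 3. For the first, by (2) it suffices to compare the spaces $O_x^H$ for $X=D$ and $X=S$.

The conditions defining $O_x$ need only be imposed on pairs of lobes that meet. To see this, suppose $L_k$ lies strictly between $L_i$ and $L_j$ in the tree. Then $K_{ij}=K_{ik}$, $K_{ji}=K_{jk}$, and $K_{ki}\cup K_{kj}=X$. By induction on distance, $K_{ij}$ misses $K_{ki}$ and $K_{ji}$ misses $K_{kj}$. So $K_{ij}\cap K_{ji}=\varnothing$.

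For a node $v$, let $O_v\subset H^{I(v)}$ consist of the tuples for which the sets $p_i^{-1}K(v_i)$ are pairwise disjoint. It is invariant under simultaneous right multiplication by $H$. Let $i(v)\in I(v)$ index the lobe at $v$ nearest to $L_1$, and define $Q_v\subset O_v$ by $p_{i(v)}=\mathrm{id}$. Because the incidence graph is a tree, the elements $p_1$ and $p_ip_{i(v)}^{-1}$ are independent coordinates. This gives homeomorphisms
$$O_x^H\cong H\times\prod_vQ_v,\qquad O_v\cong H\times Q_v,$$
compatible with restriction from $D$ to $S$. It therefore suffices to treat $H$ and each $O_v$.

Coning identifies $H_D\to H_S$ with the projection $H_S\times\operatorname{Homeo}_\partial(D)\to H_S$. Its fibre is contractible by the Alexander trick.

Let $P_v\supset O_v$ consist of the tuples for which the points $p_i^{-1}(-v_i)$ are distinct. This condition depends only on the restrictions to $S$. So restriction is an equivalence on $P_v$.

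Finally, let $g^\lambda$ be the homeomorphism of $[-1,1]$ that sends $1-\epsilon$ to $-1+\lambda(2-\epsilon)$ and is linear on either side. Replacing $p_i$ by $(g^\lambda_{v_i})^{-1}p_i$ shrinks $p_i^{-1}K(v_i)$ monotonically to the point $p_i^{-1}(-v_i)$. By (Sh), $O_v\to P_v$ is an equivalence for both choices of $X$. ∎

## 5. Adding a lobe

For $n\ge1$, let $U_X(n)=\{(p,y):p\in\mathcal C_X(n),\ y\in|x(p)|_S\}$. Write an element of $\mathcal C_X(n+1)$ as $(p,q)$, where $q$ is the last component. By (3), the attaching point $y=(x_{i,n+1})_{i\le n}$ of the last lobe lies in $|x(p)|_S$.

**Proposition 6.** *The map $\mathcal C_X(n+1)\to U_X(n)\times M_X$ given by $(p,q)\mapsto(p,y,q)$ is an equivalence.*

*Proof.* By Proposition 5 and Lemma 3 over $T_n^+$, restriction $U_D(n)\to U_S(n)$ is an equivalence. So are $\mathcal F(n+1)\to\mathcal C(n+1)$ and $M_D\to M_S$. We may therefore take $X=S$.

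**Step 1: fix the tree and the attaching point.** By Lemma 3, we may work over one point $(x,y)\in T_n^+$. Put $I=I(y)$. The map on fibres is the inclusion
$$Y\subset Y'=\mathcal C(n)_x\times M,$$
where $Y$ is defined by requiring $q$ to be constant on each set $p_i^{-1}(S\setminus\{y_i\})$. It suffices to require this for $i\in I$. Indeed, if $i\prec j$, then $p_j(s)\ne y_j=x_{ji}$ implies $p_i(s)=x_{ij}\ne y_i$.

**Step 2: mark a point on each branch.** For $i\in I$, choose $b_i\in S\setminus\Lambda_i$, and take $\epsilon$ small also for $\Lambda_i\cup\{b_i\}$. Put
$$\widetilde Y'=\{(p,q,u)\in Y'\times S^I:\ p_i(u_i)\in N(b_i)\text{ for }i\in I\},$$
and let $\widetilde Y$ be the part over $Y$. By Lemma 2 and (W), the maps $\widetilde Y\to Y$ and $\widetilde Y'\to Y'$ are equivalences.

Map both spaces to $S^I$ by $(q(u_i))_i$, and let $\mathbb M$ act by postcomposition on $q$. By Lemma 3, it suffices to compare the fibres over a single point $\xi\in S^I$.

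**Step 3: thicken.** Take $\delta$ small for $\{\xi_i:i\in I\}$. Put
$$W'=\{(p,q,u)\in O_x\times M\times S^I:\ p_i(u_i)\in N(b_i),\ q(u_i)\in N_\delta(\xi_i)\text{ for }i\in I\},$$
$$W=\{(p,q,u)\in W':\ q(R_i)\subset N_\delta(\xi_i)\text{ for }i\in I\}.$$
These are thickenings of $\widetilde Y'_\xi$ and $\widetilde Y_\xi$ respectively. To see this, apply the collapse at $\{\xi_i\}$ to $q$, and apply the collapse at $\Lambda_i$, which fixes $N(b_i)$, to $p_i$. It remains to show that $W^H\to W'^H$ is an equivalence.

**Step 4: shrink the branches.** Let $(p,q,u)\in W'^H$ and $i\in I$. Stereographic projection identifies $S\setminus\{y_i\}$ with $\mathbb R^d$, and identifies $K(y_i)$ with a round ball containing $p_i(u_i)$. Let $h_i^\lambda\in H$ be the homothety with centre $p_i(u_i)$ and ratio $\lambda\in(0,1]$. Then $\theta_i^\lambda=p_i^{-1}h_i^\lambda p_i$ fixes $u_i$ and shrinks $R_i$ monotonically to $u_i$. Put
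$$p_j^\lambda=p_j\circ(\theta^\lambda_{\beta(j)})^{-1}\qquad(1\le j\le n).$$
This replaces $K_{jk}$ by $\theta^\lambda_{\beta(j)}K_{jk}$.

We check that $p^\lambda\in O_x^H$. If $\beta(j)=\beta(k)$, then $K_{jk}$ and $K_{kj}$ are moved by the same homeomorphism. Otherwise $j$ and $k$ are incomparable. By (4), the two sets then stay inside the disjoint sets $R_{\beta(j)}$ and $R_{\beta(k)}$.

Thus $\Phi_\lambda(p,q,u)=(p^\lambda,q,u)$ is a deformation of $W'^H$. It takes $(p,q,u)$ into $W^H$ exactly when $q(\theta_i^\lambda R_i)\subset N_\delta(\xi_i)$ for all $i\in I$. This condition persists as $\lambda$ decreases, and it holds for small $\lambda$. Now apply (Sh). ∎

## 6. Comparison with little discs

Filled cacti and little discs both map to the **bouquet operad**
$$\mathcal B(n)=\{p\in M_\Sigma^n:\ p(\Sigma)\subset\Sigma\vee\dots\vee\Sigma\}.$$
The map $\mathcal F\to\mathcal B$ is induced by $M_D\to M_\Sigma$.

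The map $\mathcal D_\Gamma\to\mathcal B$ sends a little disc $a$ to its collapse map $a^!$, which is $a^{-1}$ on $a(D)$ and $\infty$ elsewhere. To see that $a^!\in M_\Sigma$, take $r<1$ and extend $a|_{D_r}$ to a homeomorphism of $D$, linearly along the rays from $a(0)$. The inverses of these homeomorphisms converge on $\Sigma$ to $a^!$ as $r\to1$.

Write $\operatorname{Conf}_n=\operatorname{Conf}_n(\operatorname{int}D)$. For $\mathcal P=\mathcal F$ or $\mathcal B$, put
$$\widetilde{\mathcal P}(n)=\{(p,z)\in\mathcal P(n)\times(\operatorname{int}D)^n:\ p_i(z_i)\in\operatorname{int}D_{1/2}\text{ for all }i\}.$$
By Lemma 2 and (W), $\widetilde{\mathcal P}(n)\to\mathcal P(n)$ is an equivalence. The points $z_i$ are automatically distinct, because at most one component of $p$ takes an interior value at any given point.

**Proposition 7.** *For $\mathcal P=\mathcal F$ and $\mathcal P=\mathcal B$, the map*
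$$\chi_n\colon\widetilde{\mathcal P}(n)\to\operatorname{Conf}_n\times\mathcal P(1)^n,\qquad(p,z)\mapsto(z,p),$$
*is an equivalence.*

*Proof.* Choose a path of radial maps $\rho_t\in\mathbb M$ that never decrease the norm, with $\rho_0=\mathrm{id}$ and $\rho_1\{|z|\ge2/3\}=S$. These maps fix $S$ pointwise.

**The case of $\mathcal B$.** Let $W$ consist of the pairs $(p,z)\in M_\Sigma^n\times\operatorname{Conf}_n$ such that $p_i(z_i)\in\operatorname{int}D_{1/2}$ for all $i$ and the sets $p_i^{-1}D_{3/4}$ are disjoint. The path $\rho_t$ makes $W$ a thickening of $\widetilde{\mathcal B}(n)$. Let $W'\subset H_\Sigma^n\times\operatorname{Conf}_n$ be defined by the first condition alone.

Identify $\operatorname{int}D$ radially with $\mathbb R^{d+1}$. Postcomposing $p_i$ with the homothety of ratio $1/\lambda$ about $p_i(z_i)$ shrinks $p_i^{-1}D_{3/4}$ to $z_i$. So $W^H\to W'$ is an equivalence by (Sh). The deformation $p_i-t\,p_i(z_i)$ shows that $W'\to H_\Sigma^n\times\operatorname{Conf}_n$ is an equivalence. Lemma 1 finishes this case.

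**The case of $\mathcal F$.** We use induction on $n$. The cases $n=0,1$ are clear. For $n\ge1$, define
$$\begin{aligned}V&=\{(p,w)\in\mathcal F(n)\times D:\ p(w)\in S^n\},\\ \widetilde V&=\{(p,z,w)\in\widetilde{\mathcal F}(n)\times D:\ p(w)\in S^n\},\\ V'&=\{(p,z,w)\in\widetilde{\mathcal F}(n)\times D:\ w\notin\{z_1,\dots,z_n\}\}.\end{aligned}$$
Then $\widetilde V\subset V'$. Also $\widetilde V\to V$ is an equivalence, by Lemma 2 and (W).

*Claim 1. The map $V\to U_D(n)$, $(p,w)\mapsto(p,p(w))$, is an equivalence.*

By Lemma 3, work over $(x,y)\in T_n^+$. The fibre of $V$ has the thickening $\{(p,w):p\in O_x,\ w\notin\bigcup R_i\}$, and the fibre of $U_D(n)$ has the thickening $O_x$. By (2) and (W), it suffices to show that $D\setminus\bigcup R_i$ is contractible for each $p\in O_x^H$.

By (4), $\bigcup R_i$ is the disjoint union of the $R_i$ with $i\in I(y)$. Choose $\epsilon'<\epsilon$ so close to $\epsilon$ that the larger sets $p_i^{-1}K_{\epsilon'}(y_i)$, for $i\in I(y)$, are still disjoint. In each $K_{\epsilon'}(y_i)\setminus\{-y_i\}$, increase the height linearly to $1-\epsilon'$. Transported by $p_i^{-1}$, this deformation retracts both
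$$D\setminus\bigcup R_i\qquad\text{and}\qquad D\setminus\{p_i^{-1}(-y_i):i\in I(y)\}$$
onto the same subspace. The second space is a ball with finitely many boundary points removed, so it is convex. This proves Claim 1.

*Claim 2. The inclusion $\widetilde V\to V'$ is an equivalence.*

By Lemma 3, work over $x\in T_n$. Put
$$W'=\{(p,z,w):\ p\in O_x,\ |p_i(z_i)|<1/2\text{ and }w\ne z_i\text{ for all }i\},$$
$$W=\{(p,z,w)\in W':\ |p_i(w)|>2/3\text{ for all }i\}.$$
The collapses $\kappa_t$ at the $\Lambda_i$ make $W'$ a thickening of $V'_x$. The path $\kappa_t$ followed by $\rho_t\kappa_1$ makes $W$ a thickening of $\widetilde V_x$.

For $p\in O_x^H$, the balls $p_i^{-1}D_{3/4}$ are disjoint. If $w$ lies in the $i$-th ball, move $w$ so that $p_i(w)$ travels linearly, along the ray from $p_i(z_i)$, to $\partial D_{3/4}$. Leave $w$ fixed otherwise. This is a continuous deformation of $W'^H$ into $W^H$. It preserves $W^H$ because $D_{2/3}$ is convex and contains $p_i(z_i)$. This proves Claim 2.

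*The induction step.* If $(p,q,z,w)\in\widetilde{\mathcal F}(n+1)$, then $q(w)\notin S$. By (1), $p(w)$ is then the attaching point of the last lobe. So we have a commutative diagram
$$\begin{array}{ccc}\widetilde{\mathcal F}(n+1)&\longrightarrow&\widetilde V\times M_D\\ \downarrow&&\downarrow\\ \mathcal F(n+1)&\longrightarrow&U_D(n)\times M_D.\end{array}$$
The left map is an equivalence, and so are the bottom and right maps, by Proposition 6 and Claim 1. Hence the top map is an equivalence. By Claim 2, so is $\widetilde{\mathcal F}(n+1)\to V'\times M_D$.

Let $E=\{(z,w)\in\operatorname{Conf}_n\times D:w\ne z_i\text{ for all }i\}$. This is a fibre bundle over $\operatorname{Conf}_n$, as in [FN], and $\operatorname{Conf}_{n+1}\to E$ is a fibrewise equivalence of bundles. The map $V'\to E\times M_D^n$ is the pullback of $\chi_n$ along this bundle, so it is an equivalence by induction. It follows that $\chi_{n+1}$ is an equivalence. ∎

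**Corollary 8.** *All of the following maps are equivalences of operads:*
$$\mathcal C^\Gamma\longleftarrow\mathcal F^\Gamma\longrightarrow\mathcal B^\Gamma\longleftarrow(\mathcal D_\Gamma)^\Gamma\longrightarrow\mathcal D_\Gamma .$$

*Proof.* The space $\mathcal P^\Gamma(n)$ is the homotopy pullback of $\mathcal P(n)\to\mathcal P(1)^n\leftarrow\Gamma^n$. So the first map is an equivalence by Proposition 5. The last is an equivalence because $\Gamma\to\mathcal D_\Gamma(1)$ is one.

Put $\widetilde{\mathcal D}_\Gamma(n)=\mathcal D_\Gamma(n)$, with $z_i$ the centre of the $i$-th disc. Proposition 7 holds for $\mathcal D_\Gamma$ too, by shrinking radii. The two maps to $\mathcal B(n)$ lift to maps to $\widetilde{\mathcal B}(n)$ over $\operatorname{Conf}_n$.

For $\mathcal P=\mathcal F,\mathcal B,\mathcal D_\Gamma$, pull $\widetilde{\mathcal P}(n)$ back along the fibration $\mathcal P^\Gamma(1)^n\to\mathcal P(1)^n$. The result maps by equivalences to $\mathcal P^\Gamma(n)$ and to $\operatorname{Conf}_n\times\mathcal P^\Gamma(1)^n$. Evaluating paths at $0$ then gives an equivalence to $\operatorname{Conf}_n\times\Gamma^n$. These equivalences are compatible with the two middle maps, apart from the inversion $a^!=a^{-1}$ on rotations. So the middle maps are equivalences. ∎

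## 7. The algebras, and the proof of Theorem A

Let $EG\to BG$ be Milnor's universal bundle, with $G$ acting on the left. Identify $G$ with the orbit of the base point. Following [He], put
$$A_X=\{\varphi\colon X\to EG:\ \varphi(S)\subset G,\ \varphi(*)=e\}.$$
Thus $A_S=\Omega^dG$.

Let $p\in\mathcal C_X(n)$ with $n\ge1$, let $x=x(p)$, and let $\varphi_1,\dots,\varphi_n\in A_X$. A *patching* is a map $\alpha\colon|x|_X\to EG$ such that $\alpha\partial_i=g_i\varphi_i$ for some $g_i\in G$. The only constraints on the $g_i$ are
$$g_i\varphi_i(x_{ij})=g_j\varphi_j(x_{ji})\quad\text{whenever }L_i\text{ meets }L_j.$$
By Lemma 4(b), each choice of $g_1$ extends to exactly one solution. So there is a unique patching with $\alpha(p(*))=e$, and we set
$$p\cdot(\varphi_1,\dots,\varphi_n)=\alpha\circ p.$$
The operation of arity $0$ gives the constant map $e$.

**Lemma 9.** *This makes $A_X$ a $\mathcal C_X$-algebra.*

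*Proof.* The unit and equivariance axioms are clear.

*Continuity.* For a tree $\tau$ with vertex set $\{1,\dots,n\}$, consider the set of $x$ such that $L_i$ meets $L_j$ for every edge $ij$ of $\tau$. These finitely many closed sets cover $T_n$. On each of them, the solution with $g_1=e$ is given by fixed words in the elements $\varphi_j(x_{jk})^{\pm1}$. So this solution is continuous.

The closed conditions $p(s)\in L_i$ cover $\mathcal C_X(n)\times X$. On the $i$-th of them, $\alpha(p(s))=g_i\varphi_i(p_i(s))$. So $\alpha(p(s))$ is continuous in all variables, and it remains so after multiplying by $\alpha(p(*))^{-1}$.

*Associativity.* Let $r=p\circ_iq$. Let $\iota\colon|x(p)|\to|x(r)|$ apply $q$ in the $i$-th coordinate. Let $\mu\colon|x(q)|\to|x(r)|$ insert the constant coordinates $x_{ji}$ for $j\ne i$. Then
$$\iota p=r,\qquad\iota\partial_i=\mu q.$$
The map $\mu$ carries each lobe identically to the corresponding lobe of $r$, and $\iota$ does the same for each lobe other than $L_i$.

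If $\alpha$ is the normalized patching for $r$, it follows that $\alpha\mu$ is a patching for $q$. Hence $\alpha\iota\partial_i=\alpha\mu q$ is a translate of the output of $q$. So $\alpha\iota$ is the normalized patching for $p$ with that output in the $i$-th place, and $\alpha\iota p=\alpha r$ is the required identity.

If $q$ has arity $0$, the same argument applies with $|x(q)|$ a point. If $r$ also has arity $0$, both sides are constant. ∎

The operad $\mathcal B$ acts on $\Omega^{d+1}BG=\operatorname{Map}_*(\Sigma,BG)$ by $p\cdot(\psi_i)=(\psi_1\vee\dots\vee\psi_n)\circ p$. This restricts to the usual action of $\mathcal D_\Gamma$.

Restriction to $S$ and projection to $BG$ give maps
$$\Omega^dG\longleftarrow A_D\longrightarrow\Omega^{d+1}BG.\tag{5}$$
Both are maps of $\mathcal F$-algebras, since patchings restrict to patchings and left translations disappear in $BG$. The space $A_D$ is the $d$-fold loop space of the homotopy fibre of $G\to EG$. The maps (5) are the $d$-fold loopings of the standard equivalences from that fibre to $G$ and to $\Omega BG$. So they are equivalences, and they represent the standard equivalence $\Omega^dG\simeq\Omega^{d+1}BG$.

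*Proof of Theorem A.* Let $\mathcal E(n)$ be the space of triples $(f,\omega,a)$, where $f\in\mathcal F^\Gamma(n)$, $a\in(\mathcal D_\Gamma)^\Gamma(n)$, and $\omega$ is a path in $\mathcal B^\Gamma(n)$ from the image of $f$ to the image of $a$. Pointwise composition makes this homotopy pullback an operad. By Corollary 8, its maps to $\mathcal C^\Gamma$ and to $\mathcal D_\Gamma$ are equivalences.

Let $\varepsilon G$ be the space of pairs $(\varphi,\eta)$, where $\varphi\in A_D$ and $\eta$ is a path in $\Omega^{d+1}BG$ starting at the image of $\varphi$. It is an $\mathcal E$-algebra under
$$(f,\omega,a)\cdot(\varphi_i,\eta_i)_i=\big(f\cdot(\varphi_i)_i,\ \ t\mapsto\omega(t)\cdot(\eta_i(t))_i\big).$$
The maps $(\varphi,\eta)\mapsto\varphi|_S$ and $(\varphi,\eta)\mapsto\eta(1)$ are maps of $\mathcal E$-algebras. Here $\mathcal E$ acts on their targets through $\mathcal C^\Gamma$ and $\mathcal D_\Gamma$ respectively.

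The space $\varepsilon G$ deformation retracts onto the subspace $A_D$ of pairs with constant path, and there the two maps are those of (5). Everything is natural in $G$. ∎

## 8. Proofs of Theorems B and C

*Proof of Theorem B.*

**Part 1** follows from Propositions 5 and 7, together with the equivalences $M_D\to M_S\leftarrow H_S$.

**Part 2.** For $d\le3$, the inclusion $SO(d+1)\to H_S$ is an equivalence. This is elementary for $d=1$, is due to Kneser [Kn] for $d=2$, and is the topological form of Hatcher's theorem [Ha] for $d=3$. By Lemma 1, $SO(d+1)\to\mathcal C(1)$ is then an equivalence. Hence so is $\mathcal C^{SO(d+1)}\to\mathcal C$, and the action on $\Omega^dG$ factors through this map.

**Part 3.** Let $d\ge4$, and let $STop(d)$ be the group of orientation-preserving homeomorphisms of $\mathbb R^d$. We use two known facts:

- The map $\pi_3(STop(d)/SO(d))\to\pi_3(STop/SO)$ is onto. See [KS, Essay V, §5] for $d\ge5$ and [FQ, Thm. 8.7A] for $d=4$.
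- $\pi_3STop\cong\mathbb Z\oplus\mathbb Z/2$ [Mi].

Since $\pi_3SO(d)\to\pi_3SO$ is onto and $\pi_2SO(d)=0$, the first fact implies that $\pi_3STop(d)\to\pi_3STop$ is onto.

The fibration $STop(d)\to H_S\to S^d$ identifies $\pi_3H_S$ with the cokernel of the boundary map $\pi_4S^d\to\pi_3STop(d)$. This boundary map factors through the kernel of $\pi_3SO(d)\to\pi_3SO(d+1)$, so its image vanishes in $\pi_3STop$. Thus $\pi_3\mathcal C(1)=\pi_3H_S$ surjects onto $\mathbb Z\oplus\mathbb Z/2$. But $\pi_3f\mathcal D_{d+1}(1)=\pi_3SO(d+1)=\mathbb Z$ is cyclic.

**Part 4.** Let $d=1$. Then $M_S$ consists of the weakly monotone maps of degree one. By [Sa, §4], Salvatore's operad consists of the tuples of such maps that satisfy two conditions:

- The circle can be cut into finitely many intervals, on each of which at most one component is nonconstant.
- The resulting cyclic sequence of indices contains no pattern $i,j,i,j$ with $i\ne j$.

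For such a tuple, the $i$-intervals and the $j$-intervals lie in complementary arcs. The map $p_j$ is constant on the first arc and $p_i$ on the second, which gives (1).

Conversely, let $p\in\mathcal C(n)$ with $n\ge2$. The sets $J_{ij}=p_i^{-1}(S\setminus\{x_{ij}\})$ are open arcs, and $J_{ij}\cap J_{ji}=\varnothing$. Cut the circle at all their endpoints. On each open piece, the order $\prec$ attached to $y=p(s)$ is constant. So by Lemma 4(a), the piece maps into a single lobe $L_i$. If $p$ is nonconstant on the piece, then the piece meets, and hence lies in, $J_{ij}$ for every $j\ne i$. Merge the constant pieces with their neighbours. Since $J_{ij}$ and $J_{ji}$ are disjoint arcs, no pattern $i,j,i,j$ occurs. ∎

*Proof of Theorem C.* Let $p$ and $q$ be strict and of positive arity. In $p\circ_iq$, the set of node coordinates on a lobe $j\ne i$ is unchanged. For the component $q_kp_i$, this set consists of the node coordinates of $q$ on its $k$-th lobe and the points $q_k(x_{ij})$. Over the complement of that set, $q_kp_i$ is injective. So the composite is strict.

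The collapses in the proof of Lemma 3 preserve strictness over $T(c,\epsilon)$. Indeed, they are homeomorphisms for $t<1$, and at $t=1$ they collapse only onto the new node coordinates. It therefore suffices to compare the fibres over each $x\in T_n$.

Let $f$ map a disc to $\mathcal C(n)_x$, sending the boundary to strict cacti. First deform $f$ to $\kappa_1f$, using the collapses at the $\Lambda_i$. Then deform it through $\kappa_1f_t$, where $f_t$ is given by Lemma 1 and $t$ is small enough that $f_t$ stays in $O_x$. The set $\kappa_1O_x^H$ consists of strict cacti over $x$. So the boundary stays strict throughout, and at the end the whole disc is strict. ∎

## References

- [Ba] T. Bargheer, *The cleavage operad and string topology of higher dimension*, arXiv:1012.4839.
- [CV] R. L. Cohen and A. A. Voronov, *Notes on string topology*, arXiv:math/0503625.
- [EK] R. D. Edwards and R. C. Kirby, *Deformations of spaces of imbeddings*, Ann. of Math. 93 (1971).
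- [EW] S. Eilenberg and R. L. Wilder, *Uniform local connectedness and contractibility*, Amer. J. Math. 64 (1942).
- [FN] E. Fadell and L. Neuwirth, *Configuration spaces*, Math. Scand. 10 (1962).
- [FQ] M. H. Freedman and F. Quinn, *Topology of 4-manifolds*, Princeton University Press, 1990.
- [Ha] A. Hatcher, *A proof of the Smale conjecture*, Ann. of Math. 117 (1983).
- [He] R. Hepworth, *Groups, cacti and framed little discs*, arXiv:1009.3260.
- [Ka] R. M. Kaufmann, *On several varieties of cacti and their relations*, Algebr. Geom. Topol. 5 (2005).
- [KS] R. C. Kirby and L. C. Siebenmann, *Foundational essays on topological manifolds, smoothings, and triangulations*, Ann. of Math. Studies 88, 1977.
- [Kn] H. Kneser, *Die Deformationssätze der einfach zusammenhängenden Flächen*, Math. Z. 25 (1926).
- [Mc] M. C. McCord, *Singular homology groups and homotopy groups of finite topological spaces*, Duke Math. J. 33 (1966).
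- [Me] L. Menichi, *A Batalin–Vilkovisky algebra morphism from double loop spaces to free loops*, arXiv:0908.1883.
- [Mi] R. J. Milgram, *Some remarks on the Kirby–Siebenmann class*, in Lecture Notes in Math. 1361, Springer, 1988.
- [Po] H. Pourcelot, *Brane actions for coherent ∞-operads*, arXiv:2302.12206.
- [Sa] P. Salvatore, *The topological cyclic Deligne conjecture*, Algebr. Geom. Topol. 9 (2009); arXiv:0806.3904.
- [We] M. Weiss, *What does the classifying space of a category classify?*, Homology Homotopy Appl. 7 (2005).
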